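\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib,booktabs,thmtools,thm-restate,enotez,hyperref}
\let\footnote=\endnote

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title[]{How many ways are there to protect a voter: guarantees beyond vetoes and random dictators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A decision procedure protects its participants by what it guarantees them in the worst case. When $n$ agents choose a lottery over $p$ outcomes, a guarantee is a probability distribution over ranks, and we would like to know which guarantees cannot be improved. Bogomolnaia, Holzman and Moulin used vetoes and random dictators to build simplices of such maximal guarantees, of dimension $\floor{(p-1)/n}$. They conjectured that no other mixture of their building blocks is maximal, and that no simplex of maximal guarantees has a higher dimension. We show that both conjectures are false. First, for every $n\geq3$ and $p>n^2$, we mix two of their guarantees to obtain a maximal guarantee outside all of their simplices. Second, we break the dimension bound with five agents and fourteen outcomes. Finally, for every $n\geq5$ and $p\geq2n^4$, we find a simplex of dimension at least $(1/2-1/n)p-n^3$. With enough outcomes the dimension is thus of order $p$, rather than $p/n$, uniformly in the number of agents.
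\end{abstract}

\maketitle

\section{Introduction}

Committees choose projects, partners divide their time between activities, and parties to a dispute select an arbitrator. Before agreeing to a procedure, a cautious participant will ask what she can secure if everyone else turns against her. The answer is her guarantee.

Two devices for offering a guarantee are familiar. A veto lets an agent strike out an outcome she dreads, and a random dictatorship gives her a chance of the outcome she likes best.\footnote{The worst case approach goes back to the cake-cutting problem of \citet{Steinhaus48}. Voting by veto is due to \citet{Mueller78} and was developed by \citet{Moulin81}; on random dictatorship see \citet{Gibbard77}. For veto mechanisms with two parties, see \citet{deClippel14} and \citet{Laslier21}. \citet{BM24} study unimprovable guarantees in a different model, with transferable utility.} \citet{BHM23} showed that playing these devices in successive rounds produces a large menu of guarantees that cannot be improved. With two agents the menu has dimension about half the number of outcomes. With $n$ agents every round uses up $n$ outcomes, and the menu thins out accordingly. They conjectured that this thinning is unavoidable, and that guarantees from conflicting sequences of rounds cannot be mixed without waste.

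In this paper we disprove both conjectures. Section~\ref{sec:model} introduces the model with an example. In Section~\ref{sec:mix} we find conflicting sequences that mix without waste, for any $n\geq3$. In Section~\ref{sec:dim} we show that, given enough outcomes, a large committee has a menu of nearly the dimension available to two agents, if not more.

\section{A compromise without waste}\label{sec:model}

Three colleagues must choose one of ten projects, and disagree about the procedure. The first proposes that everyone vetoes one project and then names her favourite among the rest. The list of favourites is padded to three surviving projects if there are repetitions, and one is drawn at random. The second proposes that everyone names her three favourites, the list is padded to nine, and one is drawn at random. Table~\ref{table:mix} shows the worst distribution over ranks that an agent can face under each proposal.

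\begin{table}[ht]
\centering
\caption{Guarantees for three agents and ten outcomes}
\begin{tabular}{lcccccccccc}
\toprule
Rank (1 is worst)&1&2&3&4&5&6&7&8&9&10\\
\midrule
First proposal&0&$\frac13$&$\frac13$&0&0&0&0&$\frac13$&0&0\\[3pt]
Second proposal&$\frac19$&$\frac19$&$\frac19$&$\frac19$&$\frac19$&$\frac19$&0&$\frac19$&$\frac19$&$\frac19$\\[3pt]
Compromise&$\frac1{12}$&$\frac2{12}$&$\frac2{12}$&$\frac1{12}$&$\frac1{12}$&$\frac1{12}$&0&$\frac2{12}$&$\frac1{12}$&$\frac1{12}$\\
\bottomrule
\end{tabular}
\label{table:mix}
\end{table}

The third colleague suggests using the first proposal with probability $1/4$, and the second otherwise. There is reason to be suspicious. With six projects, tossing a coin between a round of vetoes and a random dictator guarantees less than simply drawing a project from a hat \citep[section~1]{BHM23}. Yet we shall see that no procedure whatsoever improves on this compromise.

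\subsection*{The science of the worst case}

There are $n$ agents and $p$ outcomes. A profile gives every agent a strict ranking of the outcomes.\footnote{\citet{BHM23} allow indifferences. This gives the same guarantees, since ties can be broken arbitrarily.} The \textbf{$k$-tail} of an agent is the set of her $k$ worst outcomes. For a lottery $\lambda$ over the ranks $1,\dots,p$, we write $\Lambda_k=\lambda_1+\ldots+\lambda_k$.

\begin{definition}
A lottery $\lambda$ over ranks is a \textbf{guarantee} if at every profile there is a lottery over outcomes that gives each agent's $k$-tail probability at most $\Lambda_k$, for all $k$. A guarantee $\lambda$ is \textbf{maximal} if no other guarantee $\lambda'$ has $\Lambda'_k\leq\Lambda_k$ for all $k$. The set of maximal guarantees is $\M(n,p)$, and $D(n,p)$ is the largest dimension of a simplex contained in it.
\end{definition}

What is known about $\M(n,p)$ is due to \citet{BHM23}. It is a finite union of polytopes. If $n\geq p$, it contains only the uniform lottery. If $n=2$, it consists of the lotteries that are symmetric about the middle rank, so $D(2,p)=\floor{(p-1)/2}$. If $3\leq n<p\leq2n$, it consists of two intervals, unless $p=2n-1$ or $(n,p)$ is $(4,8)$ or $(5,10)$.

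For general $3\leq n<p$, put $d=\floor{(p-1)/n}$ and take a word of length at most $d$ in the letters $V$ (veto) and $R$ (random dictator). Read the word from left to right. Each $V$ deletes the lowest and the $n-1$ highest remaining ranks. Each $R$ deletes the $n-1$ lowest and the highest. The \textbf{canonical guarantee} of the word is uniform on the ranks deleted by its letters $R$, together with the undeleted ranks if its last letter is $V$. The two proposals above are the canonical guarantees $VR$ and $RRR$.

For a word of length $d$, the canonical guarantees of its $d$ prefixes and the uniform lottery span a $d$-dimensional \textbf{canonical simplex}. All of its points are maximal \citep[theorem~2]{BHM23}. The authors close with two conjectures:\footnote{The conjectures are the first two items in section~6 of the arXiv version. The second is phrased as the maximal dimension of a ``simplicial component'' of $\M(n,p)$. We read this as a simplex contained in $\M(n,p)$, as the canonical simplices are. We do not claim that the faces containing our simplices are themselves simplices.}
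\begin{enumerate}
\item A convex combination of canonical guarantees is maximal only if it lies in a canonical simplex.
\item $D(n,p)=d$.
\end{enumerate}
We are not aware of any later progress on either.

\section{Mixing vetoes and dictators}\label{sec:mix}

To see that a guarantee is maximal we need obstacles to improving it, and these come from counting. Suppose that at some profile a list of tails, of sizes $k_1,k_2,\dots$, covers every outcome exactly $h$ times. Their probabilities add up to $h$ under any lottery, so every guarantee satisfies\footnote{This is a special case of the corollary to lemma~1 in \citet{BHM23}. Our later method of proving maximality, by a profile that leaves no choice of lottery, also appears in their introductory example.}
\begin{equation}\label{eq:cover}
\Lambda_{k_1}+\Lambda_{k_2}+\ldots\geq h.
\end{equation}
If two guarantees both meet such an inequality with equality, so do their mixtures, and none of the terms involved can be lowered. It turns out that $VR$ and $R^n$ (the letter $R$ repeated $n$ times) share enough equalities to account for every rank. All proofs can be found in Appendix~\ref{app:proofs}.

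\begin{restatable}{theorem}{mixture}\label{thm:mix}
Let $n\geq3$ and $p>n^2$. For every $0<\gamma<1$, the mixture of the canonical guarantees $VR$ and $R^n$ with weights $\gamma$ and $1-\gamma$ is maximal, and lies in no canonical simplex.
\end{restatable}

This disposes of the first conjecture. The second calls for guarantees that have little to do with either vetoes or dictators.

\section{The dimension of the menu}\label{sec:dim}

We shall work close to the uniform lottery. There we are free to lower the probability of any outcome, so it is convenient to allow negative weights. It is also convenient to keep track of only some of the ranks.

\begin{definition}
A \textbf{ceiling} is a real function $g$ on a set of sizes $S\subseteq\{1,\dots,p-1\}$. A \textbf{weighting} $\ell$ assigns real numbers, with total $1$, to the outcomes. It \textbf{respects} $g$ at a profile if each agent's $k$-tail weighs at most $g(k)$, for all $k\in S$. A ceiling is \textbf{attainable} if some weighting respects it at every profile, where the weighting may depend on the profile. It is \textbf{tight} if it is attainable and no other attainable ceiling on $S$ lies weakly below it.
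\end{definition}

\begin{restatable}{proposition}{ceilings}\label{prop:ceil}
Suppose there is a $q$-dimensional convex set of tight ceilings on $S$, all of which vanish at the same size $t\in S$. Then $D(n,p)\geq q+1$.
\end{restatable}

\subsection*{Five agents, fourteen outcomes}

Five disjoint triples do not fit into fourteen outcomes, but they very nearly do. If the agents' $3$-tails cover everything, then exactly two of them overlap, in a single outcome. Suppose we insist that every $3$-tail weighs at most zero. To reach a total of $1$, the natural course is to put weight $-1$ on the shared outcome, and weight $1$ on the rest of each of the two overlapping triples.\footnote{With pairs in place of triples, the same near miss occurs at $p=2n-1$, one of the exceptional cases in which \citet{BHM23} find non-canonical maximal guarantees.}

This splits the committee in two. The two overlapping agents are stuck with the negative outcome, so their larger tails weigh at most $1$. The tails of the other three can weigh $2$. At the larger sizes, then, only three agents matter, and they can hold a small random dictatorship of their own. We gain one parameter $\sigma$ from dividing the weight inside the overlapping triples, and another parameter $\tau$ from the dictatorship.

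\begin{restatable}{proposition}{fourteen}\label{prop:fourteen}
Let $n=5$ and $p=14$. For all $0<\tau<\sigma<1/2$ with $\tau<1/4$, the following ceiling is tight:
\[
\begin{array}{c|cccccc}
k&1&2&3&5&9&12\\\hline
g(k)&\sigma&1&0&2-2\sigma&2+2\tau&2-\tau
\end{array}
\]
Hence $D(5,14)\geq3$, whereas $d=2$.
\end{restatable}

\subsection*{From $n$ agents to two}

One extra dimension might be an accident of small numbers. But if we can make two agents irrelevant, why stop there?

In general we take $t$ just above $p/n$, and begin as before. In the critical profiles two agents overlap and drop out, and the $t$-tails of the others form $n-2$ large regions of weight zero. We then dismiss the remaining agents one at a time. Each dismissal uses another near miss: the next few outcomes of the $m$ remaining agents cover a small region with one outcome to spare, and the agent who holds the spare outcome is left with a large negative weight. We run each dismissal on a much smaller scale than the one before, so that an agent who has dropped out never matters again.

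All the dismissals together use fewer than $2n^3$ outcomes. At the end two agents remain, and take turns to penalise outcomes in the large regions. They gain one parameter for every two outcomes, just as they would if they had been alone from the start.

\begin{restatable}{theorem}{dimension}\label{thm:dim}
For all $n\geq5$ and $p\geq2n^4$,
\[
D(n,p)\geq\left(\frac12-\frac1n\right)p-n^3.
\]
In particular, $D(n,p)\geq p/5>d$.
\end{restatable}

Since $D(n,p)<p$, this determines the dimension up to an absolute constant throughout the stated range. The conjectured value is too small by a factor of order $n$.

\section{Conclusion}

Vetoes and random dictators give a simple way to protect the members of a committee, and it was natural to hope that they also reveal the shape of the whole menu. We have shown that:
\begin{itemize}
\item For any number $n\geq3$ of agents, canonical guarantees from conflicting words can have maximal mixtures (Theorem~\ref{thm:mix}).
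\item The canonical simplices need not be the largest, even with five agents and fourteen outcomes (Proposition~\ref{prop:fourteen}).
\item For $n\geq5$ and $p\geq2n^4$, the dimension of the menu is between $p/5$ and $p$. If $n$ is large, the lower bound is close to the two-agent value $p/2$ (Theorem~\ref{thm:dim}).
\end{itemize}

\subsection*{Future directions}

Our counterexamples to the second conjecture need five agents, and we do not know whether $D(n,p)=d$ for $n=3$ or $n=4$. Nor do we know whether the dimension can exceed $p/2$, that is, whether a committee can have a richer menu than a pair.

\citet{BHM23} also ask how many components $\M(n,p)$ has, and this remains open. A first step would be to determine exactly which sets of canonical guarantees have maximal mixtures.

\printendnotes

\appendix

\section{Proofs}\label{app:proofs}

\mixture*

\begin{proof}
The guarantee $VR$ is uniform on the ranks $2,\dots,n$ and $p-n+1$. The guarantee $R^n$ is uniform on the lowest $n(n-1)$ and the highest $n$ ranks. For $k\leq p-n$ and $j\leq n-1$ we therefore have
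\[
\Lambda^{VR}_k=\frac{\min\{k,n\}-1}{n},\quad \Lambda^{VR}_{p-j}=1,\quad
\Lambda^{R^n}_k=\frac{\min\{k,n(n-1)\}}{n^2},\quad \Lambda^{R^n}_{p-j}=1-\frac{j}{n^2}.
\]
The procedures of Section~\ref{sec:model}, with lists of length $n$ and $n^2$, deliver these guarantees. (In the first, an agent's favourite surviving outcome is among her $n$ best.) Hence the mixture $\lambda$ is a guarantee.

To prove maximality, we find for every $k<p$ an inequality of the form \eqref{eq:cover} that involves $\Lambda_k$ and is an equality for both $VR$ and $R^n$. In each case the equalities can be read off the formulas above.

\textbf{Case one: $k=1$ or $k=p-j$ with $1\leq j\leq n-1$.}

Let $j$ agents have distinct worst outcomes, and let another agent rank these outcomes at the top. This gives $j\Lambda_1+\Lambda_{p-j}\geq1$.

\textbf{Case two: $2\leq k\leq n(n-1)$.}

Put $h=\min\{k,n\}-1$, so that $h\leq k-1\leq hn-1$. Let the agents have distinct worst outcomes $x_1,\dots,x_n$. Among the other outcomes choose disjoint non-empty sets $N_2,\dots,N_{h+1}$ of total size $k-1$, with $|N_2|\leq n-1$ and all $|N_j|\leq n$. Let the $n$ best outcomes of agent $j$ consist of $N_j$ and $n-|N_j|$ of the outcomes $x_i$, $i\neq j$, where agent~2 uses $x_1$. Let the $k$-tail of agent~1 be $\{x_1\}\cup N_2\cup\ldots\cup N_{h+1}$.

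The $(p-n)$-tails of agents $2,\dots,h+1$ cover every outcome $h$ times, except for $hn$ omissions. The $k$-tail of agent~1 repairs $k$ of these. The others are omissions of outcomes $x_i$, which we repair with $1$-tails. Thus
\[
\Lambda_k+h\Lambda_{p-n}+(hn-k)\Lambda_1\geq h.
\]

\textbf{Case three: $n(n-1)\leq k\leq p-n$.}

Let the agents' sets of $n$ best outcomes be disjoint, and split the other $p-n^2$ outcomes into sets $Y_1$ and $Y_2$ with $|Y_1|=k-n(n-1)$. For $i=1,2$, let agent $i$ have a tail consisting of $Y_i$ and the $n$ best outcomes of every other agent. These tails have sizes $k$ and $k'$, where $k'$ is also between $n(n-1)$ and $p-n$. Adding the $(p-n)$-tails of the other agents, we get
\[
\Lambda_k+\Lambda_{k'}+(n-2)\Lambda_{p-n}\geq n-1.
\]

It follows that $\lambda$ is maximal. Finally, if a word starts with $V$, then rank~1 has the smallest probability at every vertex of its canonical simplex, and hence at every point. If it starts with $R$, then rank $p$ has the largest. But $\lambda_1>0=\lambda_{n(n-1)+1}$ and $\lambda_p<\lambda_2$.
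\end{proof}

\bigskip

\ceilings*

\begin{proof}
Let $g$ be tight on $S$. There are finitely many profiles, so we can extend $g$ to an attainable ceiling on all sizes by choosing large values outside $S$. The attainable ceilings on all sizes form a polyhedron. They satisfy $g(k)+g(p-k)\geq1$, since two agents may have opposite rankings. Those below our extension thus form a compact set, and we let $\bar g$ be one with the least sum of values. It is tight, and it agrees with $g$ on $S$ because $g$ is tight.

For each profile fix a weighting $\ell$ that respects $\bar g$, and let $\ell^u$ be the uniform lottery over outcomes. For all small $\eps>0$, every $(1-\eps)\ell^u+\eps\ell$ is a lottery, and
\[
\Lambda_k=(1-\eps)k/p+\eps\bar g(k)
\]
defines a lottery $\lambda$ over ranks. So $\lambda$ is a guarantee. Suppose a guarantee $\lambda'$ has $\Lambda'\leq\Lambda$, and is delivered by lotteries $\ell'$. The weightings $(\ell'-(1-\eps)\ell^u)/\eps$ then attain the ceiling $(\Lambda'_k-(1-\eps)k/p)/\eps\leq\bar g(k)$. By tightness $\lambda'=\lambda$, so $\lambda$ is maximal.

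Now map each guarantee to $(\Lambda_k)_{k\in S}$, and put $o=(k/p)_{k\in S}$. Recall that $\M(n,p)$ is a finite union of polytopes \citep[section~5.2]{BHM23}. For each $g$ in our convex set, the image of one of these polytopes contains infinitely many points $(1-\eps)o+\eps g$, so its affine hull contains $o$ and $g$. A convex set covered by finitely many affine subspaces lies in one of them. Hence one such hull contains $o$ and the entire convex set. As $o_t\neq0$, the point $o$ is outside the affine hull of that set, and the polytope has dimension at least $q+1$.
\end{proof}

\bigskip

In what follows we prove that an attainable ceiling $g$ is tight by exhibiting a single profile with the following property: for every weighting that respects $g$, and every $k\in S$, some $k$-tail weighs exactly $g(k)$. No lower ceiling can be respected at such a profile.

\fourteen*

\begin{proof}
\textbf{Step one:} The ceiling is attainable.

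If some outcome is in no $3$-tail, give it weight $1$. This works because $g\geq0$, and $g\geq1$ at sizes above $3$.

Otherwise two agents, say 1 and 2, share one outcome $b$ in their $3$-tails, and there are no other overlaps. Give $b$ weight $-1$. In each of these two triples give the worse of the other outcomes weight $\sigma$, and the better weight $1-\sigma$. Each of agents $3,4,5$ picks her favourite among the six outcomes in the $3$-tails of the other two, and every picked outcome gets weight $\tau$. Each of their triples contains at most two picks, so we can give an unpicked outcome the weight that makes the triple sum to zero. All other weights are zero.

The sizes $1,2,3$ are immediate. A $5$-tail adds two outcomes to a triple of weight zero, so weighs at most $2-2\sigma$. The $9$-tail of agent 1 or 2 weighs at most $1+3\tau$. If the $9$-tail of another agent contains her own pick, it is the union of the triples of agents $3,4,5$ and weighs zero. Otherwise it weighs at most $2+2\tau$.

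For size $12$, we need an agent's two best outcomes to weigh at least $-1+\tau$. If $b$ is not one of them, they weigh at least $-3\tau$, which suffices. If it is, then the agent is one of $3,4,5$, and the other outcome is her own pick or has weight $\sigma$ or $1-\sigma$.

\textbf{Step two:} The ceiling is tight.

Let agents 1 and 2 begin their rankings, from the worst, with $a_1,a_2,b$ and $b_1,b_2,b$. Let the other $3$-tails $X_3,X_4,X_5$ partition the remaining outcomes, and fix $x\in X_4$ and $x'\in X_5$. After $X_3$, agent~3 continues with $a_2,b_2,a_1,b_1,x,x'$. The two best outcomes of agent~4 are $b,x'$, and those of agent~5 are $b,x$.

Suppose $\ell$ respects $g$. The $2$-tail of agent~1 and the $3$-tails of the others partition the outcomes, and their ceilings add up to $1$. So all of these ceilings are met, and the same holds with agents 1 and 2 interchanged. Thus every $3$-tail weighs $0$, $\ell(a_1)+\ell(a_2)=\ell(b_1)+\ell(b_2)=1$, and $\ell(b)=-1$. Size~1 now gives $\ell(a_2),\ell(b_2)\geq1-\sigma$, and the $5$-tail of agent~3 forces equality. Size~12 gives $\ell(x),\ell(x')\geq\tau$, and the $9$-tail of agent~3 forces equality.

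The ceilings form a two-dimensional convex set and vanish at size $3$, so Proposition~\ref{prop:ceil} applies.
\end{proof}

\bigskip

\dimension*

We first fix some numbers. Write $p=nt-r$ with $1\leq r\leq n$, so that $t>2n^3$. For $3\leq m\leq n-2$ put
\[
u_m=\left\lceil\frac{n(n-m)}{m}\right\rceil,\qquad w_m=mu_m-1,\qquad C=w_3+\ldots+w_{n-2}.
\]
Then $u_m\geq3$, $w_m<n^2$ and $C<n^3-4n^2$. Moreover $w_{m-1}\geq w_m+2$ for $m\geq4$. Also put
\[
\nu=n-4,\qquad J=\floor{(t-1)/2},\qquad e=t-2J\in\{1,2\}.
\]
For $y=(y_1,\dots,y_{\nu J})$ write $Y(j)=y_1+\ldots+y_j$, with $Y(0)=0$. We let $y$ range over the non-empty open convex set given by
\[
1>y_1>\ldots>y_{\nu J}>0,\qquad Y(\nu J)<2Y(J).
\]

For $2\leq m\leq n-2$, an \textbf{$m$-problem} describes the situation when $m$ agents still matter. Its outcomes are partitioned into regions. There are $n-2$ \emph{large} regions of size $t$, each with $C$ \emph{marked} outcomes. For every $3\leq h\leq m$ there are also two \emph{small} regions $R_h,R'_h$ of size $w_h$, with no marked outcomes. Each of the $m$ agents owns a different large region. Her \emph{field} consists of all the other regions, and she ranks its outcomes strictly. Her \emph{$a$-segment} is the set of the $a$ worst outcomes of her field.

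We shall define a function $\psi_m$ on a set of sizes $S_m\ni0$, with $\psi_m(0)=0$, and positive numbers $c_{m,h}$ for $3\leq h\leq m$. Put $T_m=2\sum_hc_{m,h}$, so $T_2=0$. Real weights $\ell$ \emph{respect} $\psi_m$ if every $a$-segment weighs at most $\psi_m(a)$, for all $a\in S_m$. They are a \textbf{solution} if in addition:
\begin{itemize}
\item every large region weighs $0$, and $R_h$ and $R'_h$ each weigh $c_{m,h}$ (the \emph{prescribed totals});
\item if $m\geq3$, any set of marked outcomes in one large region weighs at most $c_{m,3}$.
\end{itemize}
Consider weights $\ell$ that respect $\psi_m$, give $0$ to every large region, and satisfy
\begin{equation}\label{eq:stack}
\sum_{h=3}^j\ell(R_h)\leq\sum_{h=3}^jc_{m,h},\qquad
\sum_{h=3}^j\ell(R'_h)\leq\sum_{h=3}^jc_{m,h}\qquad(3\leq j\leq m),
\end{equation}
with equalities for $j=m$. An $m$-problem is \textbf{rigid} if, for all such $\ell$, every inequality in \eqref{eq:stack} is an equality, and for each $a\in S_m$ some $a$-segment weighs exactly $\psi_m(a)$. Finally, put $\theta_2=t-C$, and $\theta_m=w_m$ for $m\geq3$. Every region of an $m$-problem has at least $\theta_m$ unmarked outcomes.

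\begin{claim}\label{claim:main}
For each $2\leq m\leq n-2$ there are $S_m$ and $c_{m,h}$ independent of $y$, and $\psi_m$ depending affinely and injectively on $y$, such that:
\begin{enumerate}
\item[(a)] every $m$-problem has a solution, with weights bounded uniformly in the problem and in $y$;
\item[(b)] some $m$-problem is rigid;
\item[(c)] $\psi_m(a)\geq T_m$ for all $a\in S_m$ with $a\geq\theta_m$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof for $m=2$]
A field has size $N=(\nu+1)t$. For $1\leq j\leq\nu J$ put $h(j)=\lceil j/J\rceil-1$ and $a_j=j+e\,h(j)$. Let $S_2$ consist of $0$, the sizes $a_j$ and the sizes $N-j$. These are all distinct. Define
\[
\psi_2(a_j)=2Y(h(j)J)-Y(j),\qquad\psi_2(N-j)=Y(j).
\]
As $Y(\nu J)<2Y(J)$, negative values occur only at sizes $a\leq J<t-C$. This gives (c).

\textbf{Step one:} Every $2$-problem has a solution.

We play $\nu J$ rounds. A region \emph{closes} once $2J$ of its outcomes have been picked, and an outcome is \emph{available} if it is unpicked and its region has not closed. In round $j$ the agents in turn pick the worst available outcome of their fields, and each pick gets weight $-y_j$. This is always possible, since a field has room for $2J(\nu+1)$ picks. At the end, the unpicked outcomes of each region share equally the \emph{compensation} that brings its total to zero. These weights are uniformly bounded.

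Fix an agent and a round $j$, and let $h=h(j)$. When she makes her $j$th pick, at most $2j-1$ picks have been made, so at most $h$ regions are closed. Everything she ranks below this pick is unavailable, so at most $eh$ of those outcomes are unpicked. It follows that her $a_j$-segment contains at least $j$ picked outcomes, whether or not it reaches her $j$th pick.

The $i$th worst picked outcome of her field is picked by round $i$. So the picked outcomes of the segment weigh at most $-Y(j)$. The segment has at most $eh$ unpicked outcomes, and each carries at most a share $1/e$ of its region's compensation. Together they weigh no more than the $h$ largest compensations. These offset at most $2hJ$ picks, and so amount to at most $2Y(hJ)$. The segment therefore weighs at most $\psi_2(a_j)$.

For size $N-j$, note that her field weighs zero. We thus need her $j$ best outcomes to weigh at least $-Y(j)$. It is enough that, for every $i\leq j$, at most $i$ of them are picked in the first $i$ rounds. This is clear if all such picks were made by the other agent. If she made one herself, then her $N-j$ worst outcomes were unavailable at the time, and at most $e\nu$ of them were unpicked. The number in question is then at most
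\[
2i-(N-j-e\nu)=2i+j-2\nu J-t\leq i.
\]

\textbf{Step two:} Some $2$-problem is rigid.

There are $\nu$ regions that neither agent owns. Split the $h$th of them into $P_h^1,P_h^2,E_h$, of sizes $J,J,e$. Agent $i$ begins her ranking with $P^i_1,E_1,\dots,P^i_\nu,E_\nu$. She continues with the other agent's region, and ends with the other agent's sets $P_h$, in the reverse of that agent's order. Let $B^i_j$ consist of agent $i$'s $j$ worst outcomes in $P^i_1\cup\ldots\cup P^i_\nu$.

Suppose $\ell$ respects $\psi_2$ and all regions weigh zero. The other agent's $(N-j)$-segment gives $\ell(B^i_j)\geq-Y(j)$. Assume inductively that equality holds for both agents and all $j\leq hJ$. Then $\ell(E_1\cup\ldots\cup E_h)=2Y(hJ)$. For $hJ<j\leq(h+1)J$, agent $i$'s $a_j$-segment is $B^i_j\cup E_1\cup\ldots\cup E_h$, which gives $\ell(B^i_j)\leq-Y(j)$. So equality holds for all $j$, and every value of $\psi_2$ is met.
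\end{proof}

\begin{proof}[Proof for $m\geq3$]
Assume the claim for $m-1$. Write $u=u_m$, $w=w_m$, $b=w+2u-2$ and $T=T_{m-1}$. For a small $\eps>0$, put $S_m=\{0,u\}\cup(b+S_{m-1})$ and
\[
\psi_m(u)=-1,\quad\psi_m(b+a)=2m+1+\eps\psi_{m-1}(a),\quad c_{m,m}=1,\quad c_{m,h}=\eps c_{m-1,h}\ \ (h<m).
\]
Because $\psi_{m-1}$ and the solutions for $m-1$ are uniformly bounded, we shall be able to choose $\eps$ independently of the problem and of $y$. Since $u<w$ and $T_m=2+\eps T$, property (c) holds for small $\eps$.

\textbf{Step one:} Every $m$-problem has a solution.

Let $Z_i$ be agent $i$'s $u$-segment, and $U$ the union of these sets. As $|U|\leq mu=w+1$, the set $U$ contains at most one region, and this can only be $R_m$ or $R'_m$. Having assigned weights on $U$, we \emph{balance} a region not contained in $U$ by spreading evenly over its unmarked outcomes outside $U$ the amount that brings it to its prescribed total. Its marked outcomes outside $U$ get zero. In every case below, this amount is non-negative.

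\textit{Case one: $U$ contains no region.} Give weight $-1$ to the worst outcome of each $Z_i$, and $0$ to the rest of $U$. Balance all regions. Then $\ell(Z_i)\leq-1$, and the positive weights total at most $m+T_m$. Any longer segment weighs at most $m+1+\eps T$, which is below its bound for small $\eps$.

In the remaining cases $U$ contains a region, say $R_m$. Either $U=R_m$ and exactly one outcome $z$ lies in two of the sets $Z_i$, or these sets are disjoint and $U=R_m\cup\{z\}$. Give $z$ weight $-(m+1)$. If $z\in Z_i$, spread weight $m$ evenly over $Z_i\setminus\{z\}$. If not, spread weight $-1$ evenly over $Z_i$. Either way $\ell(Z_i)=-1$ for all $i$, and $\ell(R_m)=1$.

\textit{Case two: $U=R_m$.} Balance all other regions. The positive weights total $2m+1+\eps T$. A segment of agent $i$ of size at least $u$ contains $Z_i$, so it weighs at most $2m+\eps T$. This again is below $\psi_m(b+a)$.

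\textit{Case three: $z$ lies outside $R_m\cup R'_m$.} Say $z\in Z_m$. Balance all regions other than $R_m$. The segments of agent $m$ of size at least $u$ weigh at most $m+1+\eps T$. Those of an agent $i\neq m$ weigh at most $2m+1+\eps T$.

Suppose the $(b+a)$-segment of agent $i$ misses an outcome of $Z_m\setminus\{z\}$, of $R'_m$, or an unmarked outcome other than $z$ in the region of $z$. Each of these outcomes weighs at least $1/t$, so the segment is below its bound for small $\eps$. If it misses none, its size is at least
\[
u+(u-1)+w+(\theta_{m-1}-1)=b+\theta_{m-1}.
\]
Then $\psi_{m-1}(a)\geq T$ by (c), and the bound holds.

In these three cases no marked outcome has positive weight, so we have a solution.

\textit{Case four: $z\in R'_m$.} Say $z\in Z_m$, and balance $R'_m$. Deleting agent $m$ and the regions $R_m,R'_m$ leaves an $(m-1)$-problem. On its outcomes we use $\eps$ times its solution. All regions have their prescribed totals. A set of marked outcomes in a large region weighs at most $\eps c_{m-1,3}=c_{m,3}$ if $m\geq4$, and $O(\eps)\leq1$ if $m=3$.

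The segments of agent $m$ of size at least $u$ weigh at most $m+1+O(\eps)$. Consider the $(b+a)$-segment of an agent $i\neq m$. Within $R_m\cup R'_m$, the weights are positive on $(Z_m\cup R'_m)\setminus\{z\}$, negative elsewhere, and at least $1/t$ in absolute value. So the part of the segment inside $R_m\cup R'_m$ either equals
\[
I_i=Z_i\cup\big((Z_m\cup R'_m)\setminus\{z\}\big),
\]
which has size $b$ and weight $2m+1$, or weighs at least $1/t$ less. In the first event the rest of the segment is her $a$-segment in the $(m-1)$-problem, and weighs at most $\eps\psi_{m-1}(a)$. In the second the bound holds for small $\eps$.

\textbf{Step two:} Some $m$-problem is rigid.

Arrange the sets $Z_i$ as in case four. Let each agent $i<m$ begin her ranking with $Z_i$, then the rest of $I_i$, and then her field in a rigid $(m-1)$-problem, in the order of that problem. Let $\ell$ be as in the definition of rigidity. By \eqref{eq:stack}, $\ell(R_m),\ell(R'_m)\geq1$, and we also know that all $\ell(Z_j)\leq-1$. Since $\ell(z)=\sum_j\ell(Z_j)-\ell(R_m)$,
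\begin{align*}
\ell(I_i)&=\ell(Z_i)+\ell(Z_m)+\ell(R'_m)-2\ell(z)\\
&=\ell(R'_m)+2\ell(R_m)-\ell(Z_i)-\ell(Z_m)-2\sum_{j\neq i,m}\ell(Z_j)\geq2m+1.
\end{align*}
But $I_i$ is a $b$-segment and $\psi_m(b)=2m+1$, so all of these inequalities are equalities. Hence, on the $(m-1)$-problem, $\ell/\eps$ respects $\psi_{m-1}$ and satisfies the other conditions in the definition of rigidity. The rigidity of that problem supplies the remaining equalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Take Claim~\ref{claim:main} for $m=n-2$, and write $\psi$, $c_h$ and $T$ for the resulting objects. Put $q=t-r-C$, so $q>n^3$. For a small fixed $\delta>0$, let $\sigma$ range over the $(q-1)$-dimensional convex set
\[
\sigma_1>\ldots>\sigma_q\geq\delta,\qquad\sigma_1\geq3/5,\qquad\sigma_1+\ldots+\sigma_q=1.
\]
Write $F(i)=\sigma_1+\ldots+\sigma_i$. Let $\eps>0$ be small, independently of $\sigma$ and $y$, and put $\kappa=1-\eps T/2$.

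Define a \emph{template} $\pi_1,\dots,\pi_{t-r}$ of positive numbers with sum $1$. It begins with blocks of lengths $w_3,\dots,w_{n-2}$, where the block of length $w_h$ has equal entries with sum $\eps c_h$. It ends with the \emph{heavy} entries $\kappa\sigma_q,\dots,\kappa\sigma_1$. For small $\eps$, each heavy entry is at least $\delta/2$, and each other entry is less. Our ceiling is
\begin{align*}
g(k)&=\pi_1+\ldots+\pi_k&&\text{if $k$ ends a block, or }C<k\leq t-r,\\
g(t)&=0,\\
g(t+2i)&=2\kappa F(i)&&\text{for }1\leq i\leq q,\\
g(t+2q+a)&=2\kappa+\eps\psi(a)&&\text{for }a\in S_{n-2}.
\end{align*}
The last two lines agree at $t+2q$. A field has size $(n-3)t+2C$, so all sizes are at most $p-r$. Observe that $g\geq0$, and that at sizes above $t$ we have $g\geq6\kappa/5>1$.

\textbf{Step one:} The ceiling is attainable.

Let $X_i$ be the $t$-tail of agent $i$. If some outcome lies in no $X_i$, give it weight $1$, and we are done. Otherwise call an outcome \emph{shared} if it lies in at least two of these sets. Their sizes add up to $p+r$, so there are between $1$ and $r$ shared outcomes. Let $rs_i$ be the number of them in $X_i$. Then $s_i\leq1$, and
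\[
\sum_is_i=1+\frac{\text{number of shared outcomes}}{r}\leq2.
\]

\textit{Case one: at least three of the $s_i$ are positive.} Give each shared outcome weight $-1/r$. Give the $j$th worst unshared outcome of $X_i$, in agent $i$'s order, weight $s_i\pi_j$ for $j\leq t-r$, and zero for larger $j$. Each $X_i$ weighs zero, the total is $1$, and the ceiling is respected at sizes up to $t$.

Let $G(x)$ be the sum of the $x$ largest entries of the template, interpolated linearly, and constant for $x\geq t-r$. It is concave and non-decreasing, with $G(0)=0$. A set of $2i$ outcomes, of which $a_j$ are unshared outcomes of $X_j$, weighs at most
\[
\sum_js_jG(a_j)\leq2G\Big(\frac12\sum_js_ja_j\Big)\leq2G(i)=2\kappa F(i)\qquad(i\leq q).
\]
This deals with the sizes $t+2i$.

The positive weights total at most $2=2\kappa+\eps T$. By (c), this deals with the sizes $t+2q+a$ for $a\geq w_{n-2}$. For smaller $a$, a tail adds fewer than $3q$ outcomes to $X_i$, while at least $3q$ outcomes weigh $\delta/(2r)$ or more. So the tail weighs at most $2-\delta/(2r)$, which suffices for small $\eps$.

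\textit{Case two: only two of the $s_i$ are positive.} Say these are $s_{n-1}$ and $s_n$. Then $X_{n-1}$ and $X_n$ share $r$ outcomes, and there are no other overlaps. Give each shared outcome weight $-1/r$. List the $t-r$ unshared outcomes of each of these two sets in its agent's order, worst first, and match both lists with the template. The last $q$ outcomes of each list receive the heavy entries, and we call them heavy too.

The blocks of the first list form regions $R_h$, and those of the second form regions $R'_h$. The sets $X_1,\dots,X_{n-2}$ are the large regions, with the $C$ worst outcomes of each owner marked. With the induced rankings of agents $1,\dots,n-2$, this is an $(n-2)$-problem. On its outcomes we use $\eps$ times its solution. Again each $X_i$ weighs zero and the total is $1$.

Consider agent $n-1$ or $n$. At a size $k\leq t-r$ where $g$ is defined, her tail weighs exactly $g(k)$ if it contains no shared outcome, and at most $g(k)-1/r+O(\eps)$ otherwise. At sizes above $t$ it weighs at most $\kappa+O(\eps)<6\kappa/5$.

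Now consider an agent $i\leq n-2$. At sizes $k\leq C$ her tail is marked, so it weighs at most $\eps c_3\leq g(k)$. For $C<k\leq t-r$ it weighs $O(\eps)<\delta/2\leq g(k)$. The heavy outcomes have the largest weights, which deals with the sizes up to $t+2q$. If her $(t+2q+a)$-tail contains all heavy outcomes and no shared ones, then it consists of $X_i$, the heavy outcomes and her $a$-segment, and weighs at most $2\kappa+\eps\psi(a)$. Otherwise it weighs at most $2\kappa-\min\{\delta/2,1/r\}+O(\eps)$.

\textbf{Step two:} The ceiling is tight.

Take a profile as in case two, in which agents $n-1$ and $n$ put the shared outcomes at the top of their $t$-tails. Let $H_i$ and $H'_i$ be the last $i$ outcomes of their two lists, for $i\leq q$. Each of the other agents has $(t+2i)$-tail equal to her own region together with $H_i\cup H'_i$. After the heavy outcomes she ranks her field as in a rigid $(n-2)$-problem, and then the shared outcomes.

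Suppose $\ell$ respects $g$. The $(t-r)$-tail of agent $n$ and the $t$-tails of the others partition the outcomes, and their ceilings add up to $1$. So all of these ceilings are met, and likewise with agent $n-1$ in place of $n$. Thus every $X_i$ weighs $0$, and each list weighs $1$.

The ceiling at size $t-r-i$ now gives $\ell(H_i),\ell(H'_i)\geq\kappa F(i)$, and the ceiling at size $t+2i$ forces equality. In particular, the blocks of each list weigh $1-\kappa=\eps\sum_hc_h$ in total. The ceilings at the ends of the blocks show that $\ell/\eps$ satisfies \eqref{eq:stack}, and those at sizes $t+2q+a$ show that it respects $\psi$. By rigidity, all the remaining values of $g$ are met.

\textbf{Step three:} Counting the parameters.

The ceiling depends affinely and injectively on $(\sigma,y)$, and $g(t)=0$. We thus have a convex set of tight ceilings of dimension $q-1+\nu J$. By Proposition~\ref{prop:ceil},
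\[
D(n,p)\geq q+\nu J\geq t-r-C+\frac{(n-4)(t-2)}{2}\geq\frac{n-2}{2}\,t-2n-C\geq\left(\frac12-\frac1n\right)p-n^3.
\]
Since $n^3\leq p/(2n)$ and $n\geq5$, the right-hand side is at least $p/5\geq p/n>d$.
\end{proof}

\end{document}
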